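\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb C}
\newcommand{\mz}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdd}{\mathcal B}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Sharp eigenvalue estimates for perturbed operators on $L^r$ and on
Banach spaces of given type and cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
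Let $L=L_0+K$ be a compact perturbation of a bounded operator on a Banach
space of type $u$ and cotype $v$. We prove a Weyl inequality for the
eigenvalues of $L$ outside the disk of radius $\|L_0\|$, governed by the
number $\gamma=\min\{1/2,\,1/u-1/v\}$. If the approximation numbers of $K$
are $p$-summable, then the distances of these eigenvalues to the disk are
summable with exponent $\max\{p,1+\gamma p\}$, except for $p=1/(1-\gamma)$,
where every larger exponent works. We show that this exponent is optimal for
every pair $(u,v)$. For the spaces $L^r$ and the Schatten classes,
$1<r<\infty$, we find all admissible exponents, including the endpoints.
This answers, for these classes of spaces, a question of Demuth, Hanauska,
Hansmann and Katriel. The estimates extend to power-bounded operators and to
generators of bounded semigroups. Their proof replaces perturbation
determinants by a fixed point argument and Gaussian averages.
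\end{abstract}

\section{Introduction}

For a compact operator $K$, the passage from the approximation numbers
$\alpha_j(K)$ to the eigenvalues works equally well in all complex Banach
spaces. By K\"onig's extension of Weyl's inequality
(\cite{Koenig}, Theorem 2.a.6),
\begin{equation}\label{koenig}
 \sum_j|\lambda_j(K)|^p\le C(p)\sum_j\alpha_j^p(K),\qquad p>0.
\end{equation}
For a perturbed operator $L=L_0+K$ the underlying space does matter. Let us
say that $X$ has \emph{property} $\mathrm E(p,q)$ if, for all bounded
operators $L_0$ and $K$ on $X$,
\begin{equation*}
 \sum_j\alpha_j^p(K)<\infty\quad\Longrightarrow\quad
 \sum_{\lambda\in\sigma(L),\,|\lambda|>\|L_0\|}(|\lambda|-\|L_0\|)^q<\infty .
\end{equation*}
Infinite-dimensional Hilbert spaces have this property exactly when
$q\ge\max\{1,p\}$, see \cite{H11} and \cite{DHHK}, Section 5. On a general
Banach space, Demuth, Hanauska, Hansmann and Katriel \cite{DHHK} showed that
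the number $n_L(s)$ of eigenvalues of modulus greater than $s$ satisfies
\begin{equation}\label{count}
 n_L(s)\le C\,\frac{s^{q-p}}{(s-\|L_0\|)^{q}}\sum_j\alpha_j^p(K),
 \qquad s>\|L_0\|,
\end{equation}
with $q=p+1$. Hence $\mathrm E(p,q)$ always holds for $q>p+1$. They also
showed that $\mathrm E(p,1)$ fails on $l^1$. Their paper closes by asking
for the optimal exponents in specific classes of Banach spaces, Hilbert
spaces being the only class for which these were known.

The aim of the present paper is to solve this problem for the classes
defined by type and cotype. Let $X$ have type $u$ and cotype $v$, where
$(u,v)\ne(2,2)$, and put
\begin{equation}\label{gamma}
 \gamma=\min\Big\{\frac12,\ \frac1u-\frac1v\Big\},\qquad
 p_*=\frac1{1-\gamma}.
\end{equation}
Our main estimate says that if $\|L_0\|\le1$, then any $n$ eigenvalues of
$L$ outside the closed unit disk satisfy
\begin{equation}\label{main}
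 \sum_{j=1}^n\log|\lambda_j|\le
 C\sum_{j=1}^n\log\Big(1+\Big(\frac nj\Big)^{\gamma}\alpha_j(K)\Big),
\end{equation}
see Theorem \ref{thm:weyl}. As a consequence, for $p\ne p_*$ both
\eqref{count} and $\mathrm E(p,q)$ hold with
\[
 q=\max\{p,\,1+\gamma p\}.
\]
For no pair $(u,v)$ and no $p$ can this exponent be lowered. For an
infinite-dimensional space $L^r(\mu)$ with $1<r<\infty$ and $r\neq2$, we have
$\gamma=|1/r-1/2|$, and the answer is complete:
\begin{equation}\label{iff}
 \mathrm E(p,q)\quad\Longleftrightarrow\quad
 q\ge\max\{p,1+\gamma p\}\ \text{ and }\ (p,q)\ne(p_*,p_*),
\end{equation}
see Theorem \ref{thm:sharp}. On $L^4$, for instance, the Hilbert space
inequality $\sum(|\lambda|-\|L_0\|)_+^p\le C\sum\alpha_j^p(K)$ survives
precisely for $p>4/3$.

Hilbert space estimates of this kind go back to Kato \cite{Kato} in the
selfadjoint case and to Hansmann \cite{H11} in general. In Banach spaces,
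nuclear perturbations were studied in \cite{DH}, general operator ideals in
\cite{H15}, and entropy numbers in \cite{H17}. These works admit other classes
of perturbations, but as far as we know they do not lower the exponent $p+1$
in \eqref{count}. The numbers $|1/r-1/2|$ and $1/u-1/v$ are familiar from the
work of Lewis \cite{Lewis} and of K\"onig, Retherford and Tomczak-Jaegermann
\cite{KRT} on projection constants, distances to Euclidean space and
eigenvalues of compact operators.

The method of \cite{DHHK} applies Jensen's formula to a perturbation
determinant. It uses $L_0$ only through the norm of its resolvent, and so it
does not distinguish between different spaces. We work instead on the
subspace belonging to $n$ eigenvalues. Brouwer's theorem provides a possibly
degenerate ellipsoid in this subspace on which $L$ acts, up to a scalar
$\sigma$, as a unitary matrix between two prescribed diagonal matrices. The
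product of the eigenvalues is then controlled by $\sigma$, and we estimate
$\sigma$ by means of the Gaussian measure attached to the ellipsoid. Two
known ideas enter here. One is Pisier's way of producing a state from a
cotype inequality \cite{Pisier}. The other is the splitting
$L_0^{k+l}=L_0^kL_0^l$ used in the functional calculus of Peller
\cite{Peller} and Haase \cite{Haase}; type and cotype were brought into such
transference arguments by Rozendaal \cite{Roz}.

Section 2 collects notation and two inequalities for Gaussian averages. The
ellipsoid is constructed in Section 3, and the eigenvalue estimates are
derived in Section 4. Section 5 contains the examples which prove optimality,
followed by some open questions.

\section{Preliminaries}

\subsection{Approximation numbers and Gelfand numbers}

All spaces are complex, and $\bdd(X)$ stands for the bounded operators on
$X$. The space $\mc^n$ carries the Euclidean norm, and $a'$ is the exponent
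conjugate to $a$. The approximation and Gelfand numbers of $K\in\bdd(X)$ are
\[
 \alpha_j(K)=\inf_{\rank F<j}\|K-F\|,\qquad
 c_j(K)=\inf_{\codim Y<j}\|K|_Y\|,
\]
where $Y$ runs over closed subspaces. Both sequences are non-increasing, and
$c_j(K)\le\alpha_j(K)$. We shall prove the upper bounds for the Gelfand
numbers and give the counterexamples for the approximation numbers.

If $K$ is compact and $L_0$ has spectral radius at most $R$, then the
spectrum of $L_0+K$ in $\{|\lambda|>R\}$ consists of isolated eigenvalues of
finite algebraic multiplicity. These are always counted according to that
multiplicity.

\subsection{Type, cotype and Gaussian averages}

The space $X$ has \emph{type} $u\in[1,2]$ and \emph{cotype} $v\in[2,\infty]$
if there is a constant $C_X$ such that
\[
 C_X^{-1}\Big(\sum_k\|x_k\|^v\Big)^{1/v}\le
 \Big(\E\Big\|\sum_k\pm x_k\Big\|^2\Big)^{1/2}\le
 C_X\Big(\sum_k\|x_k\|^u\Big)^{1/u}
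\]
for all finite families in $X$, the signs being independent and uniformly
distributed. Sums with exponent $\infty$, weighted or not, are read as
suprema. Every space has type $1$ and cotype $\infty$. For $1<r<\infty$, the
spaces $L^r(\mu)$ and the Schatten class $S_r$ have type $\min\{r,2\}$ and
cotype $\max\{r,2\}$. If $X^*$ has type $v'$, then $X$ has cotype $v$. We
refer to \cite{DJT}, Chapter 11, and to \cite{TJ}.

Until the end of Section 4, $X$ has type $u$ and cotype $v$ with
$(u,v)\ne(2,2)$, and $\gamma\in(0,1/2]$ and $p_*$ are given by
\eqref{gamma}. We define a norm $\ell$ on linear maps $y:\mc^n\to X$, and two
exponents $u_0,v_0$, as follows.
\begin{itemize}
\item If $\gamma<1/2$, then $\ell(y)=(\E\|yg\|^2)^{1/2}$, where $g$ is a
standard complex Gaussian vector, and $(u_0,v_0)=(u,v)$.
\item If $\gamma=1/2$, then $\ell(y)=\|y\|$ and $(u_0,v_0)=(2,\infty)$.
\end{itemize}
In either case $1/u_0-1/v_0=\gamma$. For $T\in\bdd(X)$ and every, possibly
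rectangular, matrix $A$ we have
\begin{equation}\label{ideal}
 \ell(Ty)\le\|T|_{\ran y}\|\,\ell(y),\qquad \ell(yA)\le\|A\|\,\ell(y).
\end{equation}
For the Gaussian norm, the second inequality is the usual ideal property
(\cite{DJT}, Chapter 12).

\begin{prop}\label{prop:gauss}
There is a constant $C_1=C_1(u,v,C_X)$ with the following property. Let
$A_k$ be finitely many $n\times n$ matrices with $\|A_k\|\le1$, let
$\mu_k>0$, and let $y,y_k:\mc^n\to X$ be linear.
\begin{enumerate}
\item[(i)] If $\sum_k\mu_kA_kA_k^*\le1$, then
$\big(\sum_k\mu_k\ell(yA_k)^{v_0}\big)^{1/v_0}\le C_1\ell(y)$.
\item[(ii)] If $\sum_k\mu_kA_k^*A_k\le1$, then
$\ell\big(\sum_k\mu_ky_kA_k\big)\le
C_1\big(\sum_k\mu_k\ell(y_k)^{u_0}\big)^{1/u_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\gamma=1/2$, part (i) is trivial and part (ii) follows from the
Cauchy--Schwarz inequality. So let $\gamma<1/2$, in which case $u>1$ and
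$v<\infty$.

Suppose first that all $\mu_k$ equal $1$, and let $g_k$ be independent copies
of $g$. The vectors $y_kg_k$ are independent and symmetric. Hence type, cotype
and Minkowski's inequality give
\[
 C_X^{-1}\Big(\sum_k\ell(y_k)^v\Big)^{1/v}\le
 \Big(\E\Big\|\sum_ky_kg_k\Big\|^2\Big)^{1/2}\le
 C_X\Big(\sum_k\ell(y_k)^u\Big)^{1/u}.
\]
The middle term is the $\ell$-norm of the row $[y_1,y_2,\dots]$. In (i) the
row formed by the $A_k$ is a contraction, and in (ii) the column formed by
them is one. Thus both assertions follow from \eqref{ideal}, with constant
$C_X$.

To insert the weights we follow Pisier \cite{Pisier}. Define a norm by
\[
 \nu(y)=\sup\Big\{\Big(\sum_k\ell(yB_k)^v\Big)^{1/v}:\
 \sum_kB_kB_k^*\le1\Big\},
\]
the supremum being over finite families of $n\times n$ matrices. Then
$\ell\le\nu\le C_X\ell$. By joining two families we see that
\begin{equation}\label{super}
 \nu(yA)^v+\nu(yB)^v\le\nu(y)^v\qquad\text{if }AA^*+BB^*\le1 .
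\end{equation}
In particular $\nu(yA)\le\|A\|\nu(y)$. Let $\nu(y)=1$ and choose a functional
$f$ of $\nu$-norm one with $f(y)=1$. The functional $\varphi(A)=f(yA)$
satisfies $\|\varphi\|=\varphi(1)=1$, so it is positive. Given a contraction
$A$, put $B=(1-AA^*)^{1/2}\ge1-AA^*$. Then
$\nu(yB)\ge\varphi(B)\ge1-\varphi(AA^*)$, and \eqref{super} yields
\[
 \ell(yA)^v\le1-\big(1-\varphi(AA^*)\big)^v\le v\,\varphi(AA^*).
\]
Taking $A=A_k$, multiplying by $\mu_k$ and summing, we obtain (i) with
constant $v^{1/v}C_X$.

This argument applies to any normed space on which the matrices act
contractively from the right. We apply it to the dual of
$(\bdd(\mc^n,X),\ell)$, with the action $(f\cdot A)(y)=f(yA^t)$. Note that
$\sum\mu_kA_k^*A_k\le1$ is equivalent to $\sum\mu_kA_k^t(A_k^t)^*\le1$. By
duality, the unweighted case of (ii) is the unweighted case of (i) for this
dual space, with exponent $u'$. Hence, under the assumption of (ii),
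\[
 \Big(\sum_k\mu_k\|f\cdot A_k^t\|^{u'}\Big)^{1/u'}\le(u')^{1/u'}C_X\|f\|.
\]
Since $|f(\sum\mu_ky_kA_k)|\le\sum\mu_k\|f\cdot A_k^t\|\,\ell(y_k)$,
H\"older's inequality gives (ii).
\end{proof}

\section{Eigenvalues and a fixed point equation}

Let $L_0\in\bdd(X)$ satisfy
\begin{equation}\label{power}
 \|L_0^k\|\le M,\qquad k=0,1,2,\dots,
\end{equation}
let $K$ be compact, and set $L=L_0+K$. We denote by
$\lambda_1,\lambda_2,\dots$ the eigenvalues of $L$ of modulus greater than
one, in order of non-increasing modulus. Fix an $n$ for which $\lambda_n$
exists. The index $i$ will run over the integers with $1\le2^i\le n$, and
$Q_i$ will denote the projection of $\mc^n$ onto the coordinates $j$ with
$2^i\le j<2^{i+1}$.

\begin{theorem}\label{thm:form}
Let $\eps_i>c_{\lceil2^{i-1}\rceil}(K)$ and $d_i>1$, and put
$D=\sum_id_iQ_i$. Then there are a non-zero linear map $w:\mc^n\to X$, a
unitary matrix $U$ and a number $\sigma>0$ such that
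\begin{enumerate}
\item[(i)] $Lw=\sigma\,wDUD$,
\item[(ii)] $\ell(KwQ_i)\le\eps_i\,\ell(wQ_i)$ for all $i$,
\item[(iii)] $\sum_{j=1}^n\log|\lambda_j|\le n\log\sigma+2\sum_i2^i\log d_i$.
\end{enumerate}
\end{theorem}

The map $w$ need not be injective. We first prove a statement about
matrices, by an argument modeled on the fixed point proof of the
Perron--Frobenius theorem, and then apply it in a basis adapted to $K$.

\begin{lemma}\label{lem:brouwer}
Let $T$ be an invertible $n\times n$ matrix and $D$ a diagonal matrix with
positive diagonal entries. There are a lower triangular matrix $W\ne0$, a
unitary matrix $U$ and a number $\sigma>0$ such that
\[
 TW=\sigma\,WDUD,\qquad |\det T|\le\sigma^n(\det D)^2 .
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact convex set of positive semidefinite matrices of
trace one, and let $0<\eta\le1$. For $\rho\in\Sigma$, let $R$ be the lower
triangular matrix with positive diagonal such that $RR^*=\rho+\eta1$. This
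Cholesky factor depends continuously on $\rho$. With $B=TRD^{-2}$, the map
\[
 \rho\mapsto BB^*/\tr(BB^*)
\]
is therefore a continuous self-map of $\Sigma$. By Brouwer's theorem it has a
fixed point, at which $BB^*=\sigma^2\rho$ with $\sigma=(\tr BB^*)^{1/2}$.
Taking determinants, we find
\[
 |\det T|^2(\det D)^{-4}\det(\rho+\eta1)=\sigma^{2n}\det\rho
 \le\sigma^{2n}\det(\rho+\eta1),
\]
so that $|\det T|\le\sigma^n(\det D)^2$.

Both $R$ and $\sigma$ remain bounded as $\eta\to0$, so they converge along a
sequence. In the limit the last inequality persists, $R$ is lower triangular,
$\tr RR^*=1$, and $BB^*=\sigma^2RR^*$. By polar decomposition,
$TRD^{-2}=B=\sigma RU$ for a unitary matrix $U$. Now take $W=RD^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
Using Riesz projections and the Jordan form, choose an $n$-dimensional
$L$-invariant subspace $F_0$ on which $L$ has the eigenvalues
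$\lambda_1,\dots,\lambda_n$. We have $\|K|_{F_0}\|\le c_1(K)<\eps_0$. For
$i\ge1$ there is a subspace of $X$ of codimension less than $2^{i-1}$ on which
$K$ has norm at most $\eps_i$. Intersecting successively with these subspaces,
and shrinking the result if necessary, we obtain $F_0\supset F_1\supset\cdots$
with
\[
 \dim F_i=n-2^i+1,\qquad\|K|_{F_i}\|\le\eps_i .
\]
Choose a basis $x_1,\dots,x_n$ of $F_0$ such that each $F_i$ is spanned by the
$x_j$ with $j\ge2^i$. Apply Lemma \ref{lem:brouwer} to the matrix $T$ of
$L|_{F_0}$ in this basis, and let $w:\mc^n\to F_0$ be the map with matrix $W$.
Then (i) holds. Since $W$ is lower triangular, $\ran(wQ_i)\subset F_i$, and
(ii) follows from \eqref{ideal}. Finally, (iii) holds because
$\rank Q_i\le2^i$.
\end{proof}

\section{Estimating the eigenvalues}

We keep the notation of Section 3. The following Weyl inequality contains
\eqref{main}.

\begin{theorem}\label{thm:weyl}
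Let $X$ have type $u$ and cotype $v$, $(u,v)\ne(2,2)$, let $L_0$ satisfy
\eqref{power}, and let $K$ be compact. Whenever $L=L_0+K$ has at least $n$
eigenvalues of modulus greater than one,
\begin{equation}\label{weyl}
 \sum_{j=1}^n\log|\lambda_j|\le
 C\sum_{j=1}^n\log\Big(1+\Big(\frac nj\Big)^\gamma c_j(K)\Big).
\end{equation}
The constant $C$ depends only on $u,v,C_X$ and $M$.
\end{theorem}

\begin{proof}
Take $\eps_i>c_{\lceil2^{i-1}\rceil}(K)$, and define $\beta_i$, $d_i>1$,
$\mu_i$ and $\tau$ by
\[
 \beta_i=\Big(\frac n{2^i}\Big)^\gamma\eps_i=d_i-d_i^{-1},\qquad
 \mu_i=1-d_i^{-2},\qquad \tau=\frac1n\sum_i2^i\mu_i .
\]
Let $w,U,\sigma$ be given by Theorem \ref{thm:form}. The main task is to show
that
\begin{equation}\label{sigma}
 \sigma-1\le C_2\tau,\qquad C_2=(C_1^2M^2/\gamma)^{1/\gamma}.
\end{equation}
For this we may assume that $\sigma>1$.

The matrices $G=U^*D^{-1}$ and $V=D^{-1}G=(DUD)^{-1}$ are contractions. We
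have $\sum_i\mu_iQ_i=1-D^{-2}$, as well as
\[
 1-D^{-2}\le1-VV^*,\qquad G^*(1-D^{-2})G=G^*G-V^*V\le1-V^*V .
\]
Summing two telescoping series, we get
\begin{align}
 \sum_{k\ge0}\sum_i\mu_i(V^kQ_i)(V^kQ_i)^*&\le1,\label{row}\\
 \sum_{l\ge0}\sum_i\mu_i(Q_iGV^l)^*(Q_iGV^l)&\le1.\label{col}
\end{align}
Below, Proposition \ref{prop:gauss} is applied to these infinite families by
passing to the limit in the partial sums.

Theorem \ref{thm:form}(i) can be written as $w=\sigma^{-1}(L_0wV+KwV)$.
Iterating it and using \eqref{power}, we obtain
\[
 w=\sum_{m\ge0}\sigma^{-m-1}L_0^mKwV^{m+1}.
\]
Since $\sigma^{-m-1}=\int_0^{1/\sigma}\sum_{k+l=m}t^kt^l\,dt$, this becomes
\begin{equation}\label{split}
 w=\int_0^{1/\sigma}\sum_{k\ge0}t^kL_0^k\,y_t\,V^k\,dt,\qquad
 y_t=\sum_{l\ge0}t^lL_0^lKwV^{l+1}.
\end{equation}
All series converge absolutely and uniformly for $0\le t\le1/\sigma$. We
estimate \eqref{split} in the norm
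\[
 [y]=\Big(\sum_i\mu_i\,\ell(yQ_i)^{v_0}\Big)^{1/v_0}.
\]
By H\"older's inequality, \eqref{row} and Proposition \ref{prop:gauss}(i),
\begin{align}
 \Big[\sum_kt^kL_0^ky_tV^k\Big]\le M\sum_kt^k[y_tV^k]
 &\le M(1-t)^{\frac1{v_0}-1}\Big(\sum_k[y_tV^k]^{v_0}\Big)^{1/v_0}\nonumber\\
 &\le C_1M(1-t)^{\frac1{v_0}-1}\,\ell(y_t).\label{half1}
\end{align}
Next, $d_i^{-1}=\mu_i/\beta_i$, so that
\[
 y_t=\sum_{l\ge0}\sum_i\mu_i\,\big(t^l\beta_i^{-1}L_0^lKwQ_i\big)\,
 \big(Q_iGV^l\big).
\]
We apply Proposition \ref{prop:gauss}(ii), which is allowed by \eqref{col},
then Theorem \ref{thm:form}(ii), and then H\"older's inequality with
$1/u_0=\gamma+1/v_0$. This gives
\begin{align}
 \ell(y_t)&\le C_1M(1-t)^{-\frac1{u_0}}
 \Big(\sum_i\mu_i\Big(\Big(\frac{2^i}n\Big)^\gamma\ell(wQ_i)\Big)^{u_0}
 \Big)^{1/u_0}\nonumber\\
 &\le C_1M(1-t)^{-\frac1{u_0}}\,\tau^\gamma\,[w].\label{half2}
\end{align}
Combining \eqref{split}, \eqref{half1} and \eqref{half2}, we arrive at
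\[
 [w]\le C_1^2M^2\tau^\gamma[w]\int_0^{1/\sigma}\frac{dt}{(1-t)^{1+\gamma}}
 \le\frac{C_1^2M^2}{\gamma}\Big(\frac\tau{\sigma-1}\Big)^\gamma[w].
\]
The last step uses $(1+x)^\gamma-1\le x^\gamma$ for $x=1/(\sigma-1)$. As
$w\ne0$, we can divide by $[w]$, and \eqref{sigma} follows.

Now $\mu_i\le2\log d_i$ and $d_i\le1+\beta_i$. Hence
Theorem \ref{thm:form}(iii) and \eqref{sigma} imply
\[
 \sum_{j=1}^n\log|\lambda_j|\le(2C_2+2)\sum_i2^i\log(1+\beta_i).
\]
Let $\eps_i$ decrease to $c_{\lceil2^{i-1}\rceil}(K)$. The sequence
$h(j)=\log(1+(n/j)^\gamma c_j(K))$ is non-increasing, so in the limit the last
sum is at most
$\sum_i2^ih(\lceil2^{i-1}\rceil)\le5\sum_{j\le n}h(j)$.
\end{proof}

We turn to perturbations whose Gelfand numbers are $p$-summable.

\begin{corollary}\label{cor:sums}
Let $K$ be compact, let $R>0$, and suppose that $\|L_0^k\|\le MR^k$ for all
$k\ge0$. The following hold with constants depending only on $p,u,v,C_X$ and
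$M$.
\begin{enumerate}
\item[(i)] If $p>p_*$, then
\[
 \sum_{\lambda\in\sigma(L),\,|\lambda|>R}(|\lambda|-R)^p\le C\sum_jc_j^p(K).
\]
\item[(ii)] If $0<p<p_*$, then
\[
 \sum_{\lambda\in\sigma(L),\,|\lambda|>R}
 \Big(\log\frac{|\lambda|}R\Big)^{1+\gamma p}\le\frac C{R^p}\sum_jc_j^p(K).
\]
\end{enumerate}
In particular, if $p\ne p_*$, then \eqref{count} holds for every
$L_0\in\bdd(X)$ with $q=\max\{p,1+\gamma p\}$ and $C=C(p,u,v,C_X)$.
\end{corollary}

\begin{proof}
By scaling we may take $R=1$. Write $c_j=c_j(K)$.

(i) Apply \eqref{weyl} to $L/t$ with $t=\max\{1,|\lambda_n|/2\}$, and use
$\log(1+x)\le x$. We obtain
\[
 \frac{\log2}2\,(|\lambda_n|-1)\le t\log\frac{|\lambda_n|}t
 \le Cn^{\gamma-1}\sum_{j=1}^nj^{-\gamma}c_j .
\]
It remains to use Hardy's inequality (\cite{HLP}, Theorem 346), according to
which
\begin{equation}\label{hardy}
 \sum_n\Big(n^{\gamma-1}\sum_{j=1}^nj^{-\gamma}c_j\Big)^p
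 \le C(p,\gamma)\sum_jc_j^p\qquad\text{if }p(1-\gamma)>1 .
\end{equation}

(ii) Fix $a$ with $\max\{1,p\}<a<p_*$. Then $\gamma a'>1$, so
$I=\int_0^\infty\log(1+x^{-\gamma a'})\,dx$ is finite. Put $\eta=1/(2CI)$,
with $C$ from \eqref{weyl}. Let $\delta>0$ and $n=n_L(e^\delta)$. We use the
inequality $1+xy\le(1+x^{a'})(1+y^a)$ with $x=(\eta\delta n/j)^\gamma$ and
$y=(\eta\delta)^{-\gamma}c_j$. Since
\[
 \sum_{j\ge1}\log\big(1+(\eta\delta n/j)^{\gamma a'}\big)\le I\eta\delta n,
\]
estimate \eqref{weyl} gives
\[
 \delta\,n_L(e^\delta)\le
 2C\sum_j\log\big(1+(\eta\delta)^{-\gamma a}c_j^a\big).
\]
Multiply by $(1+\gamma p)\delta^{\gamma p-1}$ and integrate over $\delta>0$.
The left-hand side becomes $\sum_j(\log|\lambda_j|)^{1+\gamma p}$. On the
right-hand side,
\[
 \int_0^\infty\delta^{\gamma p-1}\log\big(1+(\eta\delta)^{-\gamma a}c_j^a\big)
 \,d\delta=\frac{c_j^p}{\eta^{\gamma p}}
 \int_0^\infty x^{\gamma p-1}\log(1+x^{-\gamma a})\,dx,
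\]
and the last integral is finite because $0<p<a$.

To deduce \eqref{count}, use (i) or (ii) with $M=1$ and
$R=\max\{\|L_0\|,s/2\}$. Indeed, $s-R\ge(s-\|L_0\|)/2$ and
$\log(s/R)\ge(s-R)/s$.
\end{proof}

Theorem \ref{thm:weyl} also has a version for unbounded operators.

\begin{corollary}\label{cor:semi}
Let $A$ generate a $C_0$-semigroup on $X$ with $\|e^{tA}\|\le M$ for $t\ge0$,
and let $K$ be compact. Any $n$ eigenvalues $z_1,\dots,z_n$ of $A+K$ in the
open right half-plane satisfy
\[
 \sum_{j=1}^n\operatorname{Re}z_j\le Cn^\gamma\sum_{j=1}^nj^{-\gamma}c_j(K).
\]
For $p>p_*$, the sum of $(\operatorname{Re}z)^p$ over all such eigenvalues is
at most $C\sum_jc_j^p(K)$.
\end{corollary}

\begin{proof}
For small $h>0$ put $L_0=(1-hA)^{-1}$ and $L=(1-h(A+K))^{-1}$. By the
Hille--Yosida theorem, \eqref{power} holds. Moreover, $\|L\|\le2M$ and
$L-L_0=hLKL_0$, whence $c_j(L-L_0)\le2M^2h\,c_j(K)$. The numbers
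$(1-hz_j)^{-1}$ are eigenvalues of $L$, and the logarithms of their moduli are
$h\operatorname{Re}z_j+O(h^2)$. Apply \eqref{weyl}, divide by $h$ and let
$h\to0$. The second assertion follows from the first and \eqref{hardy}.
\end{proof}

\begin{rem}
If $X$ has every type $u<2$ and every cotype $v>2$, then
Corollary \ref{cor:sums}(i) holds for all $p>1$. This covers all
power-bounded operators on a Hilbert space, whether or not they are similar
to a contraction.
\end{rem}

\section{Sharpness of the exponents}

Let $q_{u,v}(p)$ be the infimum of all $q$ such that every Banach space of
type $u$ and cotype $v$ has property $\mathrm E(p,q)$.

\begin{theorem}\label{thm:sharp}
Let $p>0$.
\begin{enumerate}
\item[(i)] For $1\le u\le2\le v\le\infty$ with $(u,v)\ne(2,2)$, we have
\[
 q_{u,v}(p)=\max\{p,\,1+\gamma p\},
\]
and the infimum is attained if $p\ne p_*$.
\item[(ii)] Let $1<r<\infty$, $r\ne2$, and let $X$ be an infinite-dimensional
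space $L^r(\mu)$ or the Schatten class $S_r$. Then \eqref{iff} holds with
$\gamma=|1/r-1/2|$.
\end{enumerate}
\end{theorem}

The counterexamples will be direct sums of finite-dimensional pieces. By a
\emph{block} we mean a finite-dimensional space $Y$ together with an isometry
$A$ of $Y$ and an operator $K\ne0$ on $Y$. To a block we attach the numbers
\[
 \mathcal A=\sum_j\alpha_j^p(K),\qquad
 \mathcal E=\sum_{\lambda\in\sigma(A+K)}(|\lambda|-1)_+^q .
\]

\begin{lemma}\label{lem:glue}
Suppose that a family of blocks contains, for every $\eps>0$, a block with
$\mathcal A\le\eps$ and $\mathcal A\le\eps\mathcal E$. Then, for
$1\le r<\infty$, the $l^r$-sum of a suitable sequence of the underlying
spaces, with repetitions, fails $\mathrm E(p,q)$.
\end{lemma}

\begin{proof}
For each $k\ge1$ take a block belonging to $\eps=2^{-k}$ and repeat it
$\lfloor2^{-k}/\mathcal A\rfloor$ times. Over these copies, $\mathcal A$ adds
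up to at most $2^{-k}$ and $\mathcal E$ to at least $1/2$. Let
$L_0=\bigoplus A_m$ and $K=\bigoplus K_m$ be the direct sums over all chosen
blocks. Then $\|L_0\|=1$, and the eigenvalue sum of $L_0+K$ diverges.
Approximating each block separately, we see that
\[
 \#\{j:\alpha_j(K)>t\}\le\sum_m\#\{j:\alpha_j(K_m)>t\},\qquad t>0 .
\]
Hence $\sum_j\alpha_j^p(K)\le\sum_k2^{-k}$.
\end{proof}

Like the example in \cite{DHHK}, our basic blocks are rank one perturbations
of a shift. If $A^N=1$ and $\zeta^N=1$, we write
$\Pi_\zeta=\frac1N\sum_{k=0}^{N-1}\zeta^{-k}A^k$ for the spectral projection of
$A$ at $\zeta$. The operator $z\mapsto f(z)x$ is denoted by $f\otimes x$.

\begin{lemma}\label{lem:rankone}
Let $A$ be an isometry of $Y$ with $A^N=1$, and let $\theta>0$. Suppose that
$x\in Y$ and $f\in Y^*$ satisfy $|f(\Pi_\zeta x)|=\theta/N$ for all $N$th roots
of unity $\zeta$. Then, for $K=4\theta^{-1}f\otimes x$ and $q\ge1$,
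\[
 \mathcal A=\big(4\|f\|\|x\|/\theta\big)^p,\qquad
 \mathcal E\ge(\log2)^qN^{1-q}.
\]
\end{lemma}

\begin{proof}
Only the bound on $\mathcal E$ needs a proof. The $N$ vectors $\Pi_\zeta x$
span an invariant subspace of $A+K$, on which the characteristic polynomial is
\[
 P(\lambda)=(\lambda^N-1)\Big(1-\frac4\theta\sum_\zeta
 \frac{f(\Pi_\zeta x)}{\lambda-\zeta}\Big).
\]
Thus $|P(\zeta)|=4$ for every $\zeta$. If $z_1,\dots,z_N$ are the roots of $P$,
then
\[
 4^N=\prod_\zeta|P(\zeta)|=\prod_j|z_j^N-1|\le2^N\prod_j\max\{1,|z_j|\}^N .
\]
It follows that $\sum_j(|z_j|-1)_+\ge\log2$, and H\"older's inequality
finishes the proof.
\end{proof}

\begin{example}\label{ex:lr}
Let $1<r<\infty$, $r\ne2$, and $\gamma=|1/r-1/2|$. We show that $l^r$ fails
$\mathrm E(p,q)$ for $q<\max\{p,1+\gamma p\}$.

For $q<p$, apply Lemma \ref{lem:glue} to $Y=\mc$, $A=1$ and small $K>0$. Now
let $q<1+\gamma p$. Since $\mathrm E(p,q)$ becomes weaker as $q$ grows, we may
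assume that $q\ge1$. We may also assume that $r>2$, because passing to the
adjoint of a block changes neither $\mathcal A$ nor $\mathcal E$. For odd $N$
and $\omega=e^{2\pi\mathrm i/N}$, let
\[
 Y=l^r(\mz_N),\quad (Az)(k)=z(k-1),\quad x(k)=N^{-1/r}\omega^{k^2},\quad
 f(z)=z(0).
\]
Then $\|x\|=\|f\|=1$. The Gauss sums $\sum_k\zeta^{-k}\omega^{k^2}$ have modulus
$\sqrt N$, so $|f(\Pi_\zeta x)|=N^{\gamma-1}$. Lemma \ref{lem:rankone} applies
with $\theta=N^\gamma$ and gives $\mathcal A=4^pN^{-\gamma p}$ and
$\mathcal A/\mathcal E=O(N^{q-1-\gamma p})$. Both tend to zero, so
Lemma \ref{lem:glue} applies.
\end{example}

\begin{example}\label{ex:critical}
The same space $l^r$ fails $\mathrm E(p,p)$ for $p=p_*$. Again we may assume
that $r>2$. With $Y,A,x,f$ as above, fix $m$, an even integer $r_1\ge r$ and an
odd $N>r_12^m$. Put
\[
 K=\sum_{j=1}^m\frac1j\,A^{2^j}(f\otimes x)A^{-2^j},\qquad\text{that is,}\qquad
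 Kz=\sum_{j=1}^m\frac{z(2^j)}j\,A^{2^j}x .
\]
For $b\in\mc^m$, the $k$th coordinate of $\sum_jb_jA^{2^j}x$ has modulus
$N^{-1/r}|\Phi(\omega^{-k})|$, where
$\Phi(\xi)=\sum_jb_j\omega^{4^j}\xi^{2^{j+1}}$. By the choice of $N$, the mean
of $|\Phi|^{r_1}$ over the $N$th roots of unity equals its mean over the unit
circle. On lacunary polynomials the $L^{r_1}$-norm is dominated by the
$L^2$-norm (\cite{Zyg}, Chapter V, Theorem 8.20). Therefore
$\|\sum_jb_jA^{2^j}x\|_r\le C\|b\|_2$. Here and below, the constants depend
only on $r$. Dropping the first $l-1$ terms of $K$ and using H\"older's
inequality with $1/2=\gamma+1/r$, we get
\[
 \alpha_l(K)\le C\Big(\sum_{j\ge l}j^{-1/\gamma}\Big)^\gamma\le C'l^{\gamma-1}
 =C'l^{-1/p}.
\]
As $\rank K\le m$, it follows that $\sum_l\alpha_l^p(K)\le C''h_m$, where
$h_m=\sum_{j\le m}1/j$.

The eigenvalues of $A$ are simple. So for complex $t\to0$, the eigenvalues of
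$A+tK$ are $\zeta+t\tr(\Pi_\zeta K)+O(|t|^2)$, and
\[
 |\tr(\Pi_\zeta K)|=h_m|f(\Pi_\zeta x)|=h_mN^{-1/p}.
\]
Averaging over the argument of $t$, we find arbitrarily small $t\ne0$ for which
the block $(Y,A,tK)$ has $\mathcal E\ge c|t|^ph_m^p$, with $c=c(r)>0$. On the
other hand, $\mathcal A\le C''|t|^ph_m$. Since $p>1$ and $h_m\to\infty$,
Lemma \ref{lem:glue} applies.
\end{example}

When $u<2<v$, the spaces $l^u$ and $l^v$ only produce the values $1/u-1/2$ and
$1/2-1/v$ of $\gamma$. To reach their sum we use a twisted sum of these
spaces, in the spirit of \cite{ELP} and \cite{KP}.

\begin{example}\label{ex:twist}
Let $1<u<2<v<\infty$ with $\gamma=1/u-1/v\le1/2$, and let $q<1+\gamma p$. We
construct a space which has every type less than $u$ and every cotype greater
than $v$, and which fails $\mathrm E(p,q)$. As before, we may take $q\ge1$.

\emph{Step 1: a circulant matrix.} Let $N\ge3$. Let $A_0$ be the cyclic shift
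on $\mc^N$, with spectral projections $\Pi^0_\zeta$, and let
$S=\sum_\zeta\pm\Pi_\zeta^0$ with independent random signs. Write $P_J$ for the
projection onto the coordinates in $J\subset\mz_N$. The main lemma of Rudelson
and Vershynin \cite{RV} (see also \cite{FR}, Lemma 12.36), applied to the $N$
characters of $\mz_N$, states that
\[
 \E\max_{|J|\le m}\|P_JSP_J\|\le C\sqrt{m/N}\,\log^2N,\qquad1\le m\le N,
\]
with an absolute constant. Divide by $\sqrt{m/N}$ and sum over the powers of
two $m\le N$. Since also $\|S\|=1$, we find signs such that
$\|P_JSP_J\|\le C'\sqrt{|J|/N}\log^3N$ for all $J$. We apply this to unions
$J\cup J'$ and use $\gamma\le1/2$. For $\theta=cN^\gamma\log^{-3}N$, with a
small absolute constant $c>0$, the matrix $H=\theta S$ then satisfies
\begin{equation}\label{rip}
 \|P_{J'}HP_J\|\le m^\gamma\qquad\text{whenever }|J|,|J'|\le m .
\end{equation}

\emph{Step 2: two nonlinear maps.} Order the coordinates of $a\in\mc^N$ by
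non-increasing modulus and write $a=\sum_{k\ge0}a_k$, where $a_k$ carries the
coordinates in positions $2^k,\dots,2^{k+1}-1$. Let $a_k^\sharp$ be obtained
from $Ha_k$ by keeping its $2^k-1$ largest coordinates and replacing the others
by zero. Put $\Omega a=\sum_ka_k^\sharp$. Define $b_l$, $b_l^\sharp$ and
$\Omega'b$ in the same way, with $H^t$ in place of $H$. With the bilinear
pairing $\langle a,b\rangle=\sum_ja(j)b(j)$, we claim that
\begin{equation}\label{quasi}
 |\langle Ha-\Omega a,b\rangle-\langle a,\Omega'b\rangle|
 \le C_0\|a\|_u\|b\|_{v'},
\end{equation}
however ties are broken, where $C_0=C_0(u,v)\ge1$.

Put $\xi_k=2^{k/u}\|a_k\|_\infty$ and $\eta_l=2^{l/v'}\|b_l\|_\infty$. Then
$\|\xi\|_2\le\|\xi\|_u\le2\|a\|_u$, and likewise $\|\eta\|_2\le2\|b\|_{v'}$. By
\eqref{rip}, any $2^k$ coordinates of $Ha_k$ have Euclidean norm at most
$2^{k\gamma}\|a_k\|_2\le2^{k/2-k/v}\xi_k$. This gives the first line below, and
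the second follows in the same way from $\gamma=1/v'-1/u'$:
\begin{align*}
 \|Ha_k-a_k^\sharp\|_\infty&\le2^{-k/v}\xi_k,&
 \|a_k^\sharp\|_1&\le2^{k/v'}\xi_k,\\
 \|H^tb_l-b_l^\sharp\|_\infty&\le2^{-l/u'}\eta_l,&
 \|b_l^\sharp\|_1&\le2^{l/u}\eta_l .
\end{align*}
We also have $\|a_k\|_1\le2^{k/u'}\xi_k$ and $\|b_l\|_1\le2^{l/v}\eta_l$. The
expression inside the modulus in \eqref{quasi} is the sum over $k,l$ of
\[
 e_{kl}=\langle Ha_k-a_k^\sharp,b_l\rangle-\langle a_k,b_l^\sharp\rangle
 =\langle a_k,H^tb_l-b_l^\sharp\rangle-\langle a_k^\sharp,b_l\rangle .
\]
Using the first form for $l\le k$ and the second for $l>k$, we get
\[
 |e_{kl}|\le2\cdot2^{-\kappa|k-l|}\xi_k\eta_l,\qquad
 \kappa=\min\{1/v,1/u'\}>0 .
\]
Now \eqref{quasi} follows from the Cauchy--Schwarz inequality.

\emph{Step 3: the blocks.} On $Y=\mc^N\times\mc^N$ define the norm
\[
 \|(z,a)\|=\max\Big\{\|a\|_u,\ \sup_{\|b\|_{v'}\le1}
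 |\langle z,b\rangle-\langle a,\Omega'b\rangle|\Big\},
\]
where the supremum also runs over all ways of breaking ties in $\Omega'b$. Since
$H$ is circulant, $A(z,a)=(A_0z,A_0a)$ is an isometry, and $A^N=1$. The subspace
$\{a=0\}$ is isometric to $l^v(\mz_N)$. By \eqref{quasi},
\[
 \|(Ha-\Omega a,a)\|\le C_0\|a\|_u,
\]
so the quotient by this subspace is $C_0$-isomorphic to $l^u(\mz_N)$.

Let $e_0$ be the unit vector at $0$, and put $x=(He_0,e_0)$ and $f(z,a)=z(0)$.
Since $\Omega e_0=\Omega'e_0=0$, we have $\|x\|\le C_0$ and $\|f\|\le1$.
Moreover,
\[
 f(\Pi_\zeta x)=\langle\Pi^0_\zeta He_0,e_0\rangle=\pm\theta/N .
\]
By Lemma \ref{lem:rankone}, both $\mathcal A$ and
$\mathcal A/\mathcal E=O(N^{q-1-\gamma p}\log^{3p}N)$ tend to zero as
$N\to\infty$. By Lemma \ref{lem:glue}, an $l^2$-sum $X$ of such spaces $Y$
fails $\mathrm E(p,q)$.

\emph{Step 4: type and cotype.} The space $X$ has a closed subspace which is an
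$l^2$-sum of spaces $l^v(\mz_N)$, with quotient isomorphic to an $l^2$-sum of
spaces $l^u(\mz_N)$. Both have type $u$, and both of their duals have type $v'$.
By a theorem of Enflo, Lindenstrauss and Pisier (\cite{ELP}, see also
\cite{Kalton}), if a closed subspace of a Banach space and the corresponding
quotient have type $u$, then the whole space has every type less than $u$.
Applying this to $X$, and with $v'$ in place of $u$ to $X^*$, we obtain the
asserted type and cotype.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $X$ have type $u$ and cotype $v$. For $p\ne p_*$, it has property
$\mathrm E(p,\max\{p,1+\gamma p\})$. If $L_0\ne0$, this follows from
Corollary \ref{cor:sums} with $R=\|L_0\|$, together with
$|\lambda|-R\le\|L\|\log(|\lambda|/R)$. If $L_0=0$, it follows from
\eqref{koenig}. For $q>p_*$, property $\mathrm E(p_*,q)$ is a consequence of
$\mathrm E(q,q)$. This proves all the positive assertions.

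For the lower bound in (i), the case $q<p$ is settled on $l^2$ by the
one-dimensional blocks of Example \ref{ex:lr}. Let $q<1+\gamma p$, and choose
$\gamma_1\in(0,\gamma)$ with $q<1+\gamma_1p$. If $u=2$ or $v=2$, use
Example \ref{ex:lr} with the $r\in(u,v)$ for which $|1/r-1/2|=\gamma_1$.
Otherwise, use Example \ref{ex:twist} with exponents $u_1,v_1$ such that
$u<u_1<2<v_1<v$ and $1/u_1-1/v_1=\gamma_1$.

Each space in (ii) contains an isometric copy of $l^r$ which is the range of a
projection of norm one. Composing the operators of Examples \ref{ex:lr} and
\ref{ex:critical} with this projection preserves $\|L_0\|$ and the non-zero
eigenvalues, and does not increase the approximation numbers. This proves the
negative part of (ii).
\end{proof}

Two questions are left open. First, Example \ref{ex:twist} loses a power of
$\log N$, so it does not decide whether $q_{u,v}(p_*)$ is attained when
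$1<u<2<v<\infty$. In view of Example \ref{ex:critical} we expect that it is
not. Second, an individual space may behave better than the class to which it
belongs. For the mixed-norm space $l^u(l^v)$ with $1<u<2<v<\infty$, our results
place the optimal exponent between the values of $\max\{p,1+\gamma p\}$ at
\[
 \gamma=\max\Big\{\frac1u-\frac12,\ \frac12-\frac1v\Big\}
 \qquad\text{and}\qquad
 \gamma=\min\Big\{\frac12,\ \frac1u-\frac1v\Big\}.
\]
Is the smaller value the correct one, and is the same true for every Banach
lattice whose best type and cotype are $u$ and $v$?

\begin{thebibliography}{99}

\bibitem{DH} M. Demuth and F. Hanauska, On the distribution of the discrete
spectrum of nuclearly perturbed operators in Banach spaces, arXiv:1309.4594.

\bibitem{DHHK} M. Demuth, F. Hanauska, M. Hansmann and G. Katriel, Estimating
the number of eigenvalues of linear operators on Banach spaces,
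\emph{J. Funct. Anal.} 268 (2015); arXiv:1409.8569.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing
Operators}, Cambridge University Press, 1995.

\bibitem{ELP} P. Enflo, J. Lindenstrauss and G. Pisier, On the ``three space
problem'', \emph{Math. Scand.} 36 (1975), 199--210.

\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to
Compressive Sensing}, Birkh\"auser, 2013.

\bibitem{Haase} M. Haase, Transference principles for semigroups and a theorem
of Peller, \emph{J. Funct. Anal.} 261 (2011), 2959--2998.

\bibitem{H11} M. Hansmann, An eigenvalue estimate and its application to
non-selfadjoint Jacobi and Schr\"odinger operators, \emph{Lett. Math. Phys.}
98 (2011), 79--95.

\bibitem{H15} M. Hansmann, Perturbation determinants in Banach spaces -- with
an application to eigenvalue estimates for perturbed operators,
arXiv:1507.06816.

\bibitem{H17} M. Hansmann, Eigenvalues of compactly perturbed operators via
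entropy numbers, arXiv:1710.01633.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Kalton} N. J. Kalton, Convexity, type and the three space problem,
\emph{Studia Math.} 69 (1981), 247--287.

\bibitem{KP} N. J. Kalton and N. T. Peck, Twisted sums of sequence spaces and
the three space problem, \emph{Trans. Amer. Math. Soc.} 255 (1979), 1--30.

\bibitem{Kato} T. Kato, Variation of discrete spectra, \emph{Comm. Math. Phys.}
111 (1987), 501--504.

\bibitem{Koenig} H. K\"onig, \emph{Eigenvalue Distribution of Compact
Operators}, Birkh\"auser, 1986.

\bibitem{KRT} H. K\"onig, J. R. Retherford and N. Tomczak-Jaegermann, On the
eigenvalues of $(p,2)$-summing operators and constants associated with normed
spaces, \emph{J. Funct. Anal.} 37 (1980), 88--126.

\bibitem{Lewis} D. R. Lewis, Finite dimensional subspaces of $L_p$,
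\emph{Studia Math.} 63 (1978), 207--212.

\bibitem{Peller} V. V. Peller, Estimates of functions of power bounded
operators on Hilbert spaces, \emph{J. Operator Theory} 7 (1982), 341--372.

\bibitem{Pisier} G. Pisier, Factorization of operators through $L_{p\infty}$ or
$L_{p1}$ and non-commutative generalizations, \emph{Math. Ann.} 276 (1986),
105--136.

\bibitem{Roz} J. Rozendaal, Functional calculus for $C_0$-groups using type and
cotype, \emph{Q. J. Math.} 70 (2019), 17--47.

\bibitem{RV} M. Rudelson and R. Vershynin, On sparse reconstruction from
Fourier and Gaussian measurements, \emph{Comm. Pure Appl. Math.} 61 (2008),
1025--1045.

\bibitem{TJ} N. Tomczak-Jaegermann, The moduli of smoothness and convexity and
the Rademacher averages of trace classes $S_p$ ($1\le p<\infty$),
\emph{Studia Math.} 50 (1974), 163--182.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed.,
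Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
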